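\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mm}{{\cal M}}
\newcommand{\nb}{\nabla}
\newcommand{\Po}{\mathring{P}}
\newcommand{\Bo}{\mathring{B}}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\qed{\hfill$\square$\bigskip}

\begin{document}

\begin{center}
{\LARGE Sharp pinching for ancient solutions of the mean curvature flow in arbitrary codimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract:} We determine, in every dimension and codimension, the largest constant below which the bound $|A|^2\le c|\vec H|^2$ forces a closed ancient solution of the mean curvature flow to be a shrinking sphere. The value was known in codimension one and in dimension at least four. We show that it is $1/2$ in dimension three, $1$ for surfaces in $\rl^4$, and $5/6$ for surfaces of higher codimension, where the extremal example is the Veronese surface. These constants lie beyond the range of the maximum principle. The proofs rest on new integral estimates for self-similar solutions.

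\section{Introduction}

This paper concerns ancient solutions of the mean curvature flow whose codimension may be larger than one. We consider a connected manifold $\mm$ of dimension $n\ge2$ and smooth immersions $F(\cdot,t):\mm\to\rl^{n+k}$ such that
\begin{equation}\label{mcf}
\frac{\partial F}{\partial t}=\vec H .
\end{equation}
Here $\vec H$ is the trace of the second fundamental form $A$ of $\mm_t=F(\mm,t)$, and we write $H=|\vec H|$. The solution is {\em ancient} if its time interval is unbounded below. We are interested in solutions satisfying the pinching condition
\begin{equation}\label{pinch}
|A|^2\le c\,H^2
\end{equation}
with a constant $c$ independent of time.

Huisken and Sinestrari \cite{HS} proved that a closed convex ancient hypersurface with uniformly pinched principal curvatures is a shrinking sphere. In particular, for $k=1$ this conclusion follows from \eqref{pinch} with $c<1/(n-1)$. Two examples limit what can be true in general. The ancient ovals of White \cite{Wh} and Haslhofer--Hershkovits \cite{HH} which are asymptotic to $S^{n-1}\times\rl$ are closed, are not round, and satisfy $|A|^2<H^2/(n-1)$. (For $n=2$ this is convexity, and for $n\ge3$ see \cite[\S5]{HS}.) The {\em Veronese surface}, which is the minimal immersion of a two-sphere of curvature $1/3$ in the unit sphere of $\rl^5$, shrinks homothetically and has $|A|^2=\frac56H^2$.

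In higher codimension the basic result is due to Andrews and Baker \cite{AB}. They showed that \eqref{pinch} is preserved when $c\le 4/(3n)$, and that it leads to a round point if also $c\le1/(n-1)$. Lynch and Nguyen \cite{LN} extended the theorem of \cite{HS} to the range $c<\min\{4/(3n),1/(n-1)\}$; see also \cite{RS,LXZ}. This is sharp for $n\ge4$. For $n=3$ it leaves open the interval between $4/9$ and $1/2$. For $n=2$ it leaves open the interval between $2/3$ and $5/6$, or between $2/3$ and $1$ in $\rl^4$. The later results on ancient solutions by Lee--Naff--Zhu \cite{LNZ} and Ruatta \cite{Ru}, which build on Naff's planarity estimate \cite{Na}, also stop at $4/(3n)$. Preserved conditions of other types have been found in \cite{BN,Cho,NV}.

The constant $4/(3n)$ is a real obstacle, because above it the reaction terms in the evolution of $|A|^2-cH^2$ can have the wrong sign. We show that the rigidity of the sphere nevertheless persists up to the values suggested by the two examples. Set
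$$
c(n,k)=\left\{\begin{array}{cl}
1/(n-1) & \mbox{ if } n\ge3,\\
1 & \mbox{ if } n=2,\ k\le2,\\
5/6 & \mbox{ if } n=2,\ k\ge3.
\end{array}\right.
$$

\begin{Theorem}\label{main}
For a closed ancient solution $\mm_t$ of \eqref{mcf} in $\rl^{n+k}$ the following are equivalent:
\begin{description}
\item[(i)] $\mm_t$ is a shrinking round sphere.
\item[(ii)] Condition \eqref{pinch} holds at all times, for some $c<c(n,k)$.
\item[(iii)] Condition \eqref{pinch} holds at all sufficiently negative times, for some $c<c(n,k)$.
\end{description}
For every $n\ge2$ and $k\ge1$, the equivalence fails if $c=c(n,k)$ is allowed.
\end{Theorem}

The new cases are $n=2,3$ with $k\ge2$. As in \cite{HS}, we estimate integrals of the pinching function $|A|^2/H^2-1/n$, and we use a type I bound to rescale the flow as $t\to-\infty$. We apply the two tools in a different order, and integrate only after rescaling. The limit is then self-similar, and on it there are integral identities which have no counterpart on a general flow. Call an immersion a {\em shrinker} if $\vec H=-F^\perp$.

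\begin{Theorem}\label{shr}
Let $\mm\to\rl^{n+k}$ be a connected, properly immersed shrinker.
\begin{description}
\item[(a)] If $n\ge3$ and $|A|^2\le\frac3{2n}H^2$, then $\mm$ is a plane or a round $S^m\times\rl^{n-m}$ with $m\ge2n/3$.
\item[(b)] If $n=2$, $\mm$ is closed and $|A|^2\le\frac56H^2$, then $\mm$ is a round sphere or, up to scaling and a double cover, the Veronese surface.
\item[(c)] If $n=2$, $k\le2$, $\mm$ is closed with positive Euler characteristic, and $H$ has no zeros, then $\mm$ is a round sphere.
\end{description}
\end{Theorem}

Earlier classifications of pinched shrinkers require $c\le4/(3n)$, see \cite{Ba,LNZ}. For shrinkers contained in a sphere, that is, for minimal submanifolds of spheres, (a) and (b) follow from the gap theorem of Li--Li \cite{LL} and Chen--Xu \cite{CX}. Smoczyk \cite{Sm} classified the closed shrinkers for which $\vec H/H$ is parallel. We make neither assumption.

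Part (a) is proved in section 3. It starts from the weighted identity for $A/H$ used for hypersurfaces by Huisken \cite{Hu} and Colding--Minicozzi \cite{CM}, and adds a second identity which removes a quarter of the harmful commutator term. Parts (b) and (c) are proved in section 4. There we observe that the component of $A$ orthogonal to $\vec H$ solves a linear Cauchy--Riemann system, which allows an argument in the tradition of Hopf and Calabi \cite{Ca}. In section 5 we deduce Theorem \ref{main}, together with an interior estimate in time. We do not address the convergence of a flow which is pinched only at its initial time; see Remark \ref{ode}.

\section{Preliminaries}

We use $\nb$ for the connection on tensors with values in the normal bundle. In orthonormal frames, $A$ is a collection of symmetric matrices $A^\alpha$. We set
$$
Q(A)^\beta=\sum_\alpha\la A^\alpha,A^\beta\ra A^\alpha+\sum_\alpha[A^\alpha,[A^\alpha,A^\beta]] ,
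$$
where $\la X,Y\ra={\rm tr}(X^tY)$. Then Simons' identity takes the form \cite{AB}
\begin{equation}\label{simons}
\Delta A_{ij}=\nb_i\nb_j\vec H+\sum_p\la\vec H,A_{ip}\ra A_{pj}-Q(A)_{ij}.
\end{equation}
We also need the inequality of \cite{LL}, valid for any symmetric matrices $N^\alpha$:
\begin{equation}\label{lili}
\sum_{\alpha,\beta}\la N^\alpha,N^\beta\ra^2+\sum_{\alpha,\beta}\big|[N^\alpha,N^\beta]\big|^2\le\frac32\Big(\sum_\alpha|N^\alpha|^2\Big)^2 .
\end{equation}

We will use three standard facts about the flow.
\begin{description}
\item[(F1)] If $1/n<c\le4/(3n)$, the inequality $|A|^2<cH^2$ is preserved on closed solutions \cite{AB}.
\item[(F2)] A closed solution has a finite singular time. If this time is $0$, then $\max|A|^2\ge c_0/|t|$ for some $c_0=c_0(n)>0$, because $(\partial_t-\Delta)|A|^2\le C|A|^4$.
\item[(F3)] A sequence of closed solutions with uniformly bounded curvature on compact time intervals, and with base points in a bounded set, has a subsequence converging smoothly in the pointed sense, after the initial time, to a complete connected solution. This follows from the derivative estimates of \cite{AB} and the compactness theorem of \cite{Br}. If the limit is closed, the convergence is global.
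\end{description}

In the rest of this section $\mm$ is a shrinker and $T$ is the tangential part of $F$. Differentiating $F=T-\vec H$ gives
\begin{equation}\label{T}
\nb_iT_j=\delta_{ij}-\la\vec H,A_{ij}\ra,\qquad \nb_i\vec H=A(T,e_i).
\end{equation}
Under \eqref{pinch}, the second equation gives $|\nb\vec H|\le\sqrt c\,|T|H$. Hence either $H>0$ everywhere, or $A\equiv0$ and $\mm$ is a plane.

Assume $H>0$ and put $\nu=\vec H/H$. Let $E$ be the orthogonal complement of $\nu$ in the normal bundle, and let $D$ be its induced connection. As in \cite{AB,Na} we decompose
$$
B:=\frac AH=P\nu+N,\qquad P=\frac gn+\Po,\qquad \Bo:=\Po\nu+N,
$$
where $\Po$ is traceless, and $N$ is traceless with values in $E$. We write
$$
x=|\Po|^2,\qquad y=|N|^2,\qquad f=x+y=\frac{|A|^2}{H^2}-\frac1n .
$$
Thus $f$ is the pinching function of \cite{HS} with exponent $\sigma=0$. With $b=\nb\log H$, equations \eqref{T} become
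\begin{equation}\label{T2}
\nb T=g-H^2P,\qquad b=P(T),\qquad \nb_i\nu=N(T,e_i).
\end{equation}

We next introduce the tensors
$$
V_{lij}=\la N_{ij},\nb_l\nu\ra,\qquad W_{lij}=\Po_{ij}\nb_l\nu,\qquad U=\nb P-V,\qquad S=DN+W .
$$
They are symmetric and traceless in $i,j$, and they satisfy
\begin{equation}\label{gradB}
\nb\Bo=U\nu+S,\qquad |W|^2=x|\nb\nu|^2 .
\end{equation}
For such tensors we write $(\dv X)_j=\sum_lX_{llj}$. The traced Codazzi equation $\sum_l\nb_lA_{lj}=\nb_j\vec H$ splits into
\begin{equation}\label{cod}
\dv U=\mu b-\Po(b),\qquad \dv S=\mu\nb\nu-N(b),\qquad\mbox{where }\mu=\frac{n-1}n .
\end{equation}

Finally, inserting \eqref{T} in \eqref{simons} we find
\begin{equation}\label{LA}
\Delta A-\nb_TA=A-Q(A).
\end{equation}
The trace of $Q(B)$ is $|P|^2\nu+w$, where $w=\sum_{i,j}\Po_{ij}N_{ij}\in E$. So the $\nu$-component of the trace of \eqref{LA} reads
$$
\Delta H-\nb_TH=(1+|\nb\nu|^2-H^2|P|^2)H .
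$$
In terms of the operator ${\cal D}=\Delta-\nb_T+2\nb_b$ it follows that
\begin{eqnarray}
-{\cal D}B&=&H^2\big(Q(B)-|P|^2B\big)+|\nb\nu|^2B,\label{DB}\\
-{\cal D}\nu&=&H^2w+|\nb\nu|^2\nu.\label{Dnu}
\end{eqnarray}
The operator ${\cal D}$ is symmetric with respect to the measure $dm=H^2e^{-|F|^2/2}d\mu$, where $d\mu$ is the area measure.

\section{Pinched shrinkers}

In this section we prove Theorem \ref{shr}(a). The reaction terms are built from
$$
{\cal C}=\sum_\alpha\big|[P,N^\alpha]\big|^2,\qquad {\cal J}=|w|^2=\sum_\alpha\la P,N^\alpha\ra^2,
$$
and from the left-hand side of \eqref{lili}, which we call ${\cal R}$.

\begin{Lemma}\label{ident}
On a properly immersed shrinker satisfying \eqref{pinch} and $H>0$ we have
\begin{eqnarray}
\int\big(|U|^2+|S|^2-f|\nb\nu|^2\big)\,dm&=&\int H^2\big(2{\cal C}+2{\cal J}+{\cal R}-|P|^2y\big)\,dm,\label{I1}\\
\int\big(|U|^2-|V|^2\big)\,dm&=&\int H^2{\cal C}\,dm.\label{I2}
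\end{eqnarray}
\end{Lemma}
{\bf Proof} --- We first justify integration by parts when $\mm$ is not compact. A proper shrinker has polynomial volume growth \cite{DX}, and $|A|\le\sqrt c\,H\le\sqrt c\,|F|$. Testing \eqref{LA} with $A$ times the square of a cutoff function shows that $|\nb A|^2e^{-|F|^2/2}$ is integrable. Since $H|\nb B|\le C|\nb A|$, we get $\int|\nb B|^2dm<\infty$. Each test section $Z$ used below is bounded and satisfies $|\nb Z|\le C|\nb B|$. Therefore the cutoff errors tend to zero.

If $Z$ is a traceless symmetric tensor with values in the normal bundle, \eqref{DB} gives
\begin{equation}\label{test}
\int\big(\la\nb\Bo,\nb Z\ra-|\nb\nu|^2\la\Bo,Z\ra\big)\,dm=\int H^2\la Q(B)-|P|^2B,Z\ra\,dm .
\end{equation}
Take $Z=\Bo$. The trace of $Q(B)-|P|^2B$ is orthogonal to $\nu$, so on the right we may replace $Z$ by $B$. Since
$$
\la Q(B),B\ra=|P|^4+2{\cal J}+2{\cal C}+{\cal R},\qquad |B|^2=|P|^2+y,
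$$
we obtain \eqref{I1}.

Next take $Z=\Po\nu$, for which $\nb Z=(U+V)\nu+W$. We have $\la Q(B),\Po\nu\ra=|P|^2x+{\cal J}+{\cal C}$, and so
\begin{equation}\label{I3}
\int\big(\la U,U+V\ra+\la S,W\ra-x|\nb\nu|^2\big)\,dm=\int H^2({\cal C}+{\cal J})\,dm .
\end{equation}
We now test \eqref{Dnu} with $w$. Because
$$
\la\nb\nu,\nb w\ra=\la\nb P,V\ra+\la DN,W\ra=\la U+V,V\ra+\la S-W,W\ra,
$$
the result is
\begin{equation}\label{I4}
\int\big(\la V,U+V\ra+\la S,W\ra-x|\nb\nu|^2\big)\,dm=\int H^2{\cal J}\,dm .
\end{equation}
Subtracting \eqref{I4} from \eqref{I3} gives \eqref{I2}. \qed

Identity \eqref{I1} is the integrated form of the equation for $f$, and by itself it reaches only $c=4/(3n)$. We subtract one half of \eqref{I2} from it and obtain
\begin{equation}\label{key}
\int G\,dm=\int H^2\Big(\frac32{\cal C}+2{\cal J}+{\cal R}-|P|^2y\Big)\,dm,
\end{equation}
where
$$
G=\frac12|U|^2+\frac12|V|^2+|S|^2-f|\nb\nu|^2 .
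$$
The next lemma shows that enough of the gradient terms has been kept.

\begin{Lemma}\label{grad}
Let $n\ge3$. At a point where $f\le1/(2n)$ we have $G\ge0$. Equality holds only if $b$, $\nb\nu$, $U$, $V$ and $S$ all vanish there.
\end{Lemma}
{\bf Proof} --- Any tensor $X_{lij}$ which is symmetric and traceless in $i,j$ satisfies
$$
|X|^2\ge\kappa\,|\dv X|^2,\qquad \kappa=\frac{2n}{(n-1)(n+2)} .
$$
To see this, pair $X$ with $\frac12(\delta_{li}z_j+\delta_{lj}z_i)-\frac1n\delta_{ij}z_l$, where $z=\dv X$. The pairing equals $|z|^2$, and the second tensor has squared norm $|z|^2/\kappa$.

Since $n\ge3$,
$$
\frac f\kappa\le\mu^2\frac{n+2}{4(n-1)}\le\frac58\mu^2,\qquad \frac f\mu\le\frac1{2(n-1)}\le\frac14 .
$$
Put $v=\dv V$ and observe that $\la v,b\ra=\la N(b),\nb\nu\ra$. By \eqref{cod},
\begin{equation}\label{G1}
\frac G\kappa\ge\frac12|\mu b-\Po(b)|^2+\frac12|v|^2+|N(b)|^2-2\mu\la v,b\ra+\frac38\mu^2|\nb\nu|^2 .
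\end{equation}
As $\Po$ and $N$ are traceless, we have $|\Po(b)|^2\le\mu x|b|^2$ and $|N(b)|^2\le\mu y|b|^2$. Define $s=\sqrt{x/\mu}$, and define $\zeta\ge0$ by $|\la v,b\ra|=\mu\zeta|b||\nb\nu|$, with $\zeta=0$ if $b$ or $\nb\nu$ vanishes. Then
$$
|\Po(b)|\le\mu s|b|,\qquad |v|\ge\mu\zeta|\nb\nu|,\qquad |N(b)|\ge\mu\zeta|b|,\qquad \zeta^2\le y/\mu .
$$
In particular $s^2+\zeta^2\le1/4$, so that $s\le\frac12-\zeta^2$. Inequality \eqref{G1} now yields
$$
\frac G{\kappa\mu^2}\ge\Big(\frac18+\frac32\zeta^2+\frac12\zeta^4\Big)|b|^2-2\zeta|b||\nb\nu|+\Big(\frac38+\frac12\zeta^2\Big)|\nb\nu|^2 .
$$
The determinant of this quadratic form is
$$
\frac3{64}(1-4\zeta^2)^2+\frac3{16}\zeta^4+\frac14\zeta^6>0 .
$$
Hence $G\ge0$, and $G=0$ forces $b=0$ and $\nb\nu=0$. The definition of $G$ then gives $U=V=0$ and $S=0$. \qed

\noindent{\bf Proof of Theorem \ref{shr}(a)} --- We may assume $H>0$. The hypothesis says that $f\le1/(2n)$. In a basis diagonalising $\Po$, with eigenvalues $p_i$, we have
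$$
{\cal C}=\sum_{i\ne j}(p_i-p_j)^2|N_{ij}|^2\le2x\sum_{i\ne j}|N_{ij}|^2,\qquad {\cal J}\le x\sum_i|N_{ii}|^2 .
$$
Therefore $\frac32{\cal C}+2{\cal J}\le3xy$. Using \eqref{lili} and $|P|^2=\frac1n+x$, we find
$$
\frac32{\cal C}+2{\cal J}+{\cal R}-|P|^2y\le y\Big(2x+\frac32y-\frac1n\Big)\le-\frac12y^2 .
$$
By \eqref{key} and Lemma \ref{grad}, both $y$ and $G$ vanish identically. Thus $A=HP\nu$, where $H$ is constant and $P,\nu$ are parallel. It follows that $\mm$ lies in an affine subspace of dimension $n+1$, see \cite{Er}, where it has parallel second fundamental form. Such a complete hypersurface covers a round $S^m\times\rl^{n-m}$, see \cite{La}. Here $|A|^2=H^2/m$, so $m\ge2n/3\ge2$ and the covering is trivial. \qed

\section{Shrinking surfaces}

Throughout this section $\mm$ is a closed two-dimensional shrinker with $H>0$. Passing to a double cover, we assume that it is oriented. Integrals are taken with respect to $d\mu$, without weight. By the Gauss equation, the Gauss curvature is
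\begin{equation}\label{gauss}
K=\frac12H^2\Big(\frac12-x-y\Big).
\end{equation}
We first record what the Codazzi and Ricci equations say in this dimension.

\begin{Lemma}\label{l2d}
We have
\begin{equation}\label{CR}
\dv(DN)=-w\otimes T,
\end{equation}
\begin{equation}\label{I0}
\int H^2x=\int\Big(\frac14-\frac x2+\frac y2\Big)|T|^2 .
\end{equation}
Moreover, with $\Lambda=2H^2+|T|^2$, the curvature of $E$ is
\begin{equation}\label{RE}
R^E(e_1,e_2)\xi=\Lambda\big(\la N_{12},\xi\ra N_{11}-\la N_{11},\xi\ra N_{12}\big).
\end{equation}
\end{Lemma}
{\bf Proof} --- Traceless symmetric $2\times2$ matrices satisfy $XY+YX=\la X,Y\ra I$. From \eqref{cod} and \eqref{T2} we get
$$
\dv(DN)=\dv S-\dv W=\frac12NT-N\Big(\frac12I+\Po\Big)T-\Po NT=-(N\Po+\Po N)T,
$$
which is \eqref{CR}. In the same way,
$$
\dv(\nb P)=\dv U+\dv V=\Big(\frac12I-\Po\Big)\Big(\frac12I+\Po\Big)T+\frac y2T=\Big(\frac14-\frac x2+\frac y2\Big)T .
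$$
Since $\la\Po,\nb T\ra=-H^2x$, identity \eqref{I0} is the divergence theorem for the vector field $\Po(T)$.

For vectors $u,u'$ let $u\wedge u'$ be the map $\xi\mapsto\la u',\xi\ra u-\la u,\xi\ra u'$. By the Ricci equation, the curvature of the normal bundle is $\sum_lA_{1l}\wedge A_{2l}$. Its compression to $E$ equals $2H^2N_{11}\wedge N_{12}$. A section $\xi$ of $E$ satisfies $\nb_l\xi=D_l\xi-\la\xi,\nb_l\nu\ra\nu$, so $R^E$ is obtained by adding $\nb_1\nu\wedge\nb_2\nu$ to this compression. By \eqref{T2}, the added term is $|T|^2N_{11}\wedge N_{12}$. \qed

We identify $N$ with
$$
q=N_{11}+iN_{12}\in E\otimes\mathbb C .
$$
A rotation of the frame multiplies $q$ by a complex number of modulus one. Let $q_1,q_2$ correspond in the same way to $D_1N,D_2N$. Then \eqref{CR} becomes
\begin{equation}\label{CR2}
\tau:=q_1-iq_2=-(T_1+iT_2)\,w,\qquad w=2(\Po_{11}N_{11}+\Po_{12}N_{12}).
\end{equation}
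This is a Cauchy--Riemann system for $q$ which is linear over $\rl$, but not over $\mathbb C$. If one integrates the Laplacian of $\log|q|$, as in the classical theory, the antilinear part produces an error which is too large for our purpose. We therefore replace $|q|^4$ by
$$
\Phi(q)=2|q|^4-|(q,q)|^2,
$$
where $(\cdot,\cdot)$ is the complex bilinear extension of the metric of $E$. This function is invariant under rotations of the frame and under isometries of $E$.

Enlarging the ambient space if necessary, we assume that $E$ has rank at least two. At a given point we can rotate the frame so that $q=a_1u_1+ia_2u_2$, with $u_1,u_2\in E$ orthonormal and $a_1,a_2\ge0$. Then
\begin{equation}\label{Phi}
|q|^2=a_1^2+a_2^2=\frac y2,\qquad \Phi=(a_1^2-a_2^2)^2+8a_1^2a_2^2 .
\end{equation}
For a real function $\Psi$ on the fibre, we denote its Levi form at $q$ by
$$
L_\Psi(\xi)=\partial_z\partial_{\bar z}\Psi(q+z\xi)\big|_{z=0}.
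$$

\begin{Lemma}\label{levi}
Where $q\ne0$, the form $L_{\log\Phi}$ is nonnegative, and
$$
L_{\log\Phi}(\tau)=\frac{8a_1^2a_2^2(a_1^2-a_2^2)^2}{\Phi^2}\,x|T|^2 .
$$
\end{Lemma}
{\bf Proof} --- Write $\xi=\xi'+\xi''$, where $\xi'=\xi^1u_1+i\xi^2u_2$ with $\xi^1,\xi^2\in\mathbb C$, and $\xi''$ is orthogonal to $u_1,u_2$. Up to the real part of a multiple of $z^2$ and terms of third order, $\Phi(q+z\xi)$ equals $\Phi(q+z\xi')+4|q|^2|\xi''|^2|z|^2$. Hence
$$
L_{\log\Phi}(\xi)=L_{\log\Phi}(\xi')+4|q|^2|\xi''|^2/\Phi .
$$
On the complex span of $u_1,u_2$ we use the coordinates $\xi_\pm=(\xi^1\pm\xi^2)/\sqrt2$. In them $\Phi(\xi')=2(|\xi_+|^4+|\xi_-|^4)$, and $q_\pm=(a_1\pm a_2)/\sqrt2$. The formula for the Fubini--Study metric, applied to $(\xi_+^2,\xi_-^2)$, gives
$$
L_{\log\Phi}(\xi')=\frac{4|q_+q_-|^2\,|q_+\xi_--q_-\xi_+|^2}{(|q_+|^4+|q_-|^4)^2}=\frac{4(a_1^2-a_2^2)^2\,|a_2\xi^1-a_1\xi^2|^2}{\Phi^2}.
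$$
This proves the first assertion. For $\xi=\tau$, equation \eqref{CR2} shows that $\tau''=0$ and
$$
a_2\tau^1-a_1\tau^2=-2a_1a_2(T_1+iT_2)(\Po_{11}+i\Po_{12}).
$$
The squared modulus of this number is $2a_1^2a_2^2x|T|^2$, and the second assertion follows. \qed

\begin{Proposition}\label{deg}
If $N$ does not vanish identically, then
\begin{equation}\label{degin}
8\int K\le\int\frac{8a_1^2a_2^2}{\Phi}\Big(\Lambda y+\frac{(a_1^2-a_2^2)^2}{\Phi}\,x|T|^2\Big).
\end{equation}
\end{Proposition}
{\bf Proof} --- A shrinker is minimal for a real analytic metric, so it is real analytic. Hence $q\neq0$ almost everywhere. For $\ep>0$ let $\Psi=\log(\Phi+\ep)$, and consider the one-form
$$
\theta(e_l)=d\Psi_q(iq_l),
$$
where $d\Psi_q$ is the derivative along the fibre. The invariance of $\Phi$ shows that $\theta$ is globally defined and smooth, and that $\Psi$ is invariant under parallel transport. Therefore
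\begin{eqnarray*}
d\theta(e_1,e_2)&=&d^2\Psi(q_1,iq_2)-d^2\Psi(q_2,iq_1)+d\Psi\big(i[D_1,D_2]q\big)\\
&=&L_\Psi(q_1+iq_2)-L_\Psi(\tau)+d\Psi\big(i[D_1,D_2]q\big).
\end{eqnarray*}
The Ricci identity gives $[D_1,D_2]q=-2iKq+R^E(e_1,e_2)q$. By \eqref{RE},
$$
i[D_1,D_2]q=2Kq-\Lambda\big(a_2^2\,a_1u_1+i\,a_1^2\,a_2u_2\big).
$$
Differentiating $\Phi=a_1^4+6a_1^2a_2^2+a_2^4$ in this direction, we find
$$
d\Psi\big(i[D_1,D_2]q\big)=\frac{8K\Phi-16\Lambda a_1^2a_2^2(a_1^2+a_2^2)}{\Phi+\ep}=\frac{8K\Phi-8a_1^2a_2^2\Lambda y}{\Phi+\ep}.
$$
Where $q\ne0$ we also have
$$
L_\Psi(\xi)=\frac\Phi{\Phi+\ep}L_{\log\Phi}(\xi)+\frac{\ep\,|\partial\Phi(\xi)|^2}{\Phi(\Phi+\ep)^2}.
$$
In particular $L_\Psi(q_1+iq_2)\ge0$ by Lemma \ref{levi}. Since $|\tau|\le C|q|$ and $\Phi\ge|q|^4$, for $\xi=\tau$ the last term is at most $C\ep\Phi/(\Phi+\ep)^2$. This quantity is bounded and tends to zero pointwise as $\ep\to0$. We now use $\int d\theta=0$, discard the nonnegative term, and let $\ep\to0$. Dominated convergence and Lemma \ref{levi} give \eqref{degin}. \qed

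\noindent{\bf Proof of Theorem \ref{shr}(b),(c)} --- In case (b), $H>0$ because $\mm$ is closed and satisfies \eqref{pinch}. Suppose first that $N\equiv0$. Then $\nu$ is parallel by \eqref{T2}, so $\mm$ lies in a three-dimensional affine subspace \cite{Er}. The subspace contains the origin, since $F=T-H\nu$. A closed shrinking surface in $\rl^3$ with $H>0$ is a round sphere \cite{Hu}. We may therefore assume that $N\not\equiv0$, so that \eqref{degin} holds.

In case (c) the vectors $N_{11}$ and $N_{12}$ are linearly dependent, and so $a_1a_2=0$ everywhere. Then \eqref{degin} gives $\int K\le0$, which contradicts the Gauss--Bonnet theorem.

In case (b) we have $x+y\le1/3$. By \eqref{Phi}, the two quotients in \eqref{degin} are nonnegative and add up to one, so their product is at most $1/4$. Using \eqref{gauss} we obtain
$$
\int H^2(2-4x-4y)\le\int\Big(2H^2y+y|T|^2+\frac x4|T|^2\Big),
$$
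that is,
$$
6\int H^2\Big(\frac13-x-y\Big)+2\int H^2x\le\int\Big(y+\frac x4\Big)|T|^2 .
$$
When we substitute \eqref{I0}, the terms $y|T|^2$ cancel and there remains
$$
6\int H^2\Big(\frac13-x-y\Big)+\int\Big(\frac12-\frac54x\Big)|T|^2\le0 .
$$
Since $\frac12-\frac54x\ge\frac1{12}$, we conclude that $T\equiv0$ and $x+y\equiv1/3$. The trace of \eqref{T2} gives $H^2=2$. Thus $\mm$ is minimal in the sphere of radius $\sqrt2$, and $K\equiv1/6$ by \eqref{gauss}. After scaling, it is a minimal two-sphere of constant curvature $1/3$ in a unit sphere. By Calabi's theorem \cite{Ca}, it is the Veronese surface. \qed

\section{Pinched ancient solutions}

We now return to the flow. The following lemma ensures that the limits of our rescalings are closed.

\begin{Lemma}\label{cpt}
Let $n\in\{2,3\}$. A complete connected immersed submanifold satisfying \eqref{pinch} with $c<1/(n-1)$ is either closed or has $A\equiv0$.
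\end{Lemma}
{\bf Proof} --- The scalar curvature $R=H^2-|A|^2$ satisfies $(1-c)H^2\le R\le H^2$. It is therefore enough to prove that a noncompact submanifold is intrinsically flat.

If $n=3$, an inequality of Chen \cite{Ch} bounds all sectional curvatures from below by $\frac12(\frac12H^2-|A|^2)$. Hence ${\rm Ric}\ge(\frac12-c)Rg\ge0$. A complete three-manifold with this property is compact or flat, by the theorem of Lee and Topping \cite{LT}.

If $n=2$, we may assume that the surface is oriented. We have $0\le|A|^2\le CK$, so the Cohn-Vossen inequality gives $\int|A|^2<\infty$. By M\"uller and \v Sver\'ak \cite{MS}, such a surface has finitely many ends, with integer multiplicities $m_j\ge1$, and $\int K=2\pi(\chi-\sum m_j)$. A noncompact surface has $\chi\le1$. Hence $\int K\le0$, and $K\equiv0$. \qed

From now on, closed ancient solutions are extended up to their singular time, which we take to be $0$.

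\begin{Proposition}\label{typeI}
Let $n\in\{2,3\}$, and let $\mm_t$ be a closed ancient solution satisfying \eqref{pinch} for $t\le T_1<0$, with $c<1/(n-1)$. Then $|A|^2\le C/|t|$ for $t\le T_1$.
\end{Proposition}
{\bf Proof} --- We use Hamilton's rescaling of type II solutions \cite{Ha}, as in \cite[\S4]{HS}. Suppose that $|s_j|\max_{\mm_{s_j}}|A|^2\to\infty$ for some $s_j\to-\infty$. Let $(p_j,t_j)$ be a maximum point on $\mm\times[2s_j,T_1]$ of the function
$$
\frac{(t-2s_j)(T_1-t)}{T_1-2s_j}\,|A|^2,
$$
and put $\lambda_j=|A|^2(p_j,t_j)$. The maximum tends to infinity. Hence $(t_j-2s_j)\lambda_j\to\infty$ and $(T_1-t_j)\lambda_j\to\infty$.

Dilate space by $\sqrt{\lambda_j}$ and time by $\lambda_j$ about $(F(p_j,t_j),t_j)$. The rescaled flows satisfy $|A|^2\le1+o(1)$ on every bounded time interval. By (F3), a subsequence converges to a complete solution which is defined for all real times, satisfies \eqref{pinch}, and has $|A|=1$ at one point. This solution is closed by Lemma \ref{cpt}, in contradiction with (F2). \qed

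\noindent{\bf Proof of Theorem \ref{main}} --- It is clear that (i) implies (ii) and that (ii) implies (iii). For $n\ge4$ we have $c(n,k)\le4/(3n)$, so the condition is preserved, and (iii) implies (i) by \cite{LN}. The examples in the introduction prove the last assertion of the theorem. It remains to show that (iii) implies (i) when $n\in\{2,3\}$.

By Proposition \ref{typeI} and (F2), for all sufficiently negative $t$ we have
$$
\frac{c_0}{|t|}\le\max_{\mm_t}|A|^2\le\frac C{|t|}.
$$
Integrating \eqref{mcf}, we also get $|F|\le C\sqrt{|t|}$ for such $t$. Choose $t_j\to-\infty$ and consider the flows $|t_j|^{-1/2}F(\cdot,|t_j|s)$ for $s<0$, based at points of maximal curvature at $s=-1$. A subsequence converges to a complete solution $\mm^\infty_s$ which satisfies \eqref{pinch} and is not flat. By Lemma \ref{cpt} it is closed, so the convergence is global.

By Huisken's monotonicity formula \cite{Hu}, which holds in any codimension, the function
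$$
\Theta(t)=\int_{\mm_t}(4\pi|t|)^{-n/2}e^{-|F|^2/4|t|}\,d\mu
$$
is nonincreasing. It converges along the sequence $t_j$, so it has a finite limit as $t\to-\infty$. Consequently the corresponding function for $\mm^\infty_s$ is constant. The equality case of the formula shows that $\mm^\infty_{-1/2}$ is a closed shrinker.

We claim that this shrinker is a round sphere. If $n=3$, then $c<\frac12=\frac3{2n}$ and Theorem \ref{shr}(a) applies. If $n=2$ and $k\ge3$, Theorem \ref{shr}(b) applies, and the Veronese surface is excluded because $c<5/6$. If $n=2$ and $k\le2$, then $H>0$, and $K>0$ because $c<1$, so Theorem \ref{shr}(c) applies.

It follows that, for any $\ep\in(0,\frac1{3n})$, the inequality $|A|^2<(\frac1n+\ep)H^2$ holds on $\mm_{t_j/2}$ for all large $j$. By (F1) it holds at all times. Letting $\ep\to0$, we see that every $\mm_t$ is totally umbilical, and so is a round sphere. \qed

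By Lemma \ref{cpt}, for $n=2,3$ the theorem extends to complete ancient solutions, with the static planes as the only further examples. It also yields an estimate which depends only on the pinching constant and on the elapsed time, in the spirit of \cite[Theorem 3.1]{HS}.

\begin{Corollary}\label{int}
Let $n\in\{2,3\}$, $c<c(n,k)$ and $0<\ep<\frac1{3n}$. There is $C=C(n,k,c,\ep)$ with the following property. If a closed solution satisfies \eqref{pinch} on $[T_0,t]$, then either
$$
\max_{\mm_t}|A|^2\le\frac C{t-T_0},\qquad\mbox{or}\qquad |A|^2<\Big(\frac1n+\ep\Big)H^2\ \mbox{ on all of }\mm_t .
$$
In particular, a closed solution which satisfies \eqref{pinch} up to its singular time shrinks to a round point.
\end{Corollary}
{\bf Proof} --- Otherwise there are solutions on intervals $[0,t_j]$ which violate the second alternative at time $t_j$ and have $t_j\max_{\mm_{t_j}}|A|^2\ge j$. Let $(p_j,t_j')$ maximise $t|A|^2$ on $[0,t_j]$, and rescale about this point so that $|A|=1$ there. The rescaled flows have $|A|^2\le2$ on $[-j/2,0]$. A subsequence converges to a nonflat complete ancient solution satisfying \eqref{pinch}. By Lemma \ref{cpt} and Theorem \ref{main}, this is a shrinking sphere. So for large $j$ the second alternative holds at time $t_j'$. By (F1) it also holds at time $t_j$, a contradiction.

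Near a singular time the first alternative fails. Hence the flow enters the range of the convergence theorem of \cite{AB}, which gives the last statement. \qed

\begin{Remark}\label{ode}{\rm
The corollary assumes the pinching along the whole flow, and we do not know whether an assumption at the initial time would suffice. The following example shows why the maximum principle is not adequate near the sharp constant. Let $n=3$ and consider the reaction system $A'=Q(A)$ on forms
$$
A^1=\rho\left(\begin{array}{ccc}1+s&0&0\\0&1-s&0\\0&0&1\end{array}\right),\qquad
A^2=\rho\left(\begin{array}{ccc}0&r&0\\r&0&0\\0&0&0\end{array}\right).
$$
Here $|A|^2/H^2=\frac13+\frac29(s^2+r^2)$. After a change of time variable the system gives
$$
s'=4r^2s,\qquad (s+r)'=r\big(2(s+r)^2-3\big).
$$
The orbit through $s=r=\sqrt{3/8}$ starts with $|A|^2=\frac12H^2$. Along it $r\to0$ and $s\to\sqrt{3/2}>1$, so its normalised limit is the second fundamental form of a nonconvex hypersurface. Nearby orbits, starting with $|A|^2<\frac12H^2$, also reach the region $s>1$. Thus, for $c$ close to $1/2$, no set which is invariant under the reaction system and contains the cone \eqref{pinch} can keep $\la A,\vec H\ra$ nonnegative.}
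\end{Remark}

\end{document}
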